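\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf A short proof on consecutive odd cycles in graphs of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\small\noindent{\bf Abstract:}
Lin, Wang and Zhou proved a conjecture of Liu and Ma: in a $2$-connected non-bipartite graph, minimum degree at least $k+1$ forces $\lceil k/2\rceil$ cycles with consecutive odd lengths. We give a short proof from first principles. The theorems on admissible paths that underlie the earlier arguments are replaced by one induction, in which a deleted vertex is remembered through lists of at most two integers at its neighbors.
\end{minipage}
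\end{center}

\section{Introduction}

Large minimum degree forces long arithmetic progressions among the cycle lengths of a graph. Answering a question of Erd\H{o}s, Bondy and Vince~\cite{BV} showed that minimum degree three gives two cycles whose lengths differ by one or two, and Fan~\cite{Fan} obtained longer progressions. For $2$-connected non-bipartite graphs with minimum degree at least $k+1$, Liu and Ma~\cite{LM} found $\lfloor k/2\rfloor$ cycles with consecutive odd lengths. They conjectured that the floor can be replaced by a ceiling \cite[Conjecture~6.1]{LM}, and this was proved by Lin, Wang and Zhou.

\begin{theorem}[\cite{LWZ}]\label{thm:main}
For every integer $k\ge1$, each $2$-connected non-bipartite graph with minimum degree at least $k+1$ contains $\lceil k/2\rceil$ cycles with consecutive odd lengths.
\end{theorem}

The graph $K_{k+2}$ shows that the number of cycles cannot be increased.

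The proof in~\cite{LWZ} first treats graphs with a cut of size two. It then analyzes a non-separating induced odd cycle in a $3$-connected graph, with a separate argument for $k\in\{3,4\}$. It rests on the admissible path theorem of Gao, Huo, Liu and Ma~\cite{GHLM}, its extension by Chiba, Ota and Yamashita~\cite{COY}, a theorem of Gao, Huo and Ma~\cite{GHM} on graphs with a triangle, and a path theorem of Gao, Li, Ma and Xie~\cite{GLMX}. Li and Zhan~\cite{LZ} later extended a result of~\cite{LWZ} on cycles of consecutive lengths, which gives another route through the $3$-connected case for small $k$. Bai, Grzesik, Li and Prorok~\cite{BGLP} independently found consecutive odd cycles in their work on cycle lengths modulo $k$, which also builds on~\cite{GHLM,COY,GHM}.

In this paper we prove Theorem~\ref{thm:main} without quoting any of these results. The proof needs neither $3$-connectivity nor non-separating cycles. We reduce the theorem to two statements, and prove both. The first is due to Gao, Huo and Ma \cite[Theorem~4.1]{GHM}.

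\begin{theorem}\label{thm:triangle}
Let $G$ be a $2$-connected graph with minimum degree $\delta$. If $G$ contains a triangle and is not complete, then $G$ contains $\delta$ cycles of consecutive lengths.
\end{theorem}

\begin{theorem}\label{thm:free}
Let $t\ge2$ be an integer. Every $2$-connected triangle-free non-bipartite graph with minimum degree at least $2t$ contains $t$ cycles with consecutive odd lengths.
\end{theorem}

To deduce Theorem~\ref{thm:main}, put $t=\lceil k/2\rceil$, so that the minimum degree is at least $2t$. The case $t=1$ is trivial, and a complete graph on at least $2t+1$ vertices has cycles of lengths $3,5,\dots,2t+1$. In every other case one of the two theorems applies; note that $2t$ consecutive integers include $t$ consecutive odd ones.

Both theorems follow quickly from one statement about paths, Theorem~\ref{thm:paths}. Several ingredients are borrowed. Induction on end-blocks, and gaining length two by going around a $4$-cycle, come from~\cite{Fan,LM,GHLM}. A maximal clique is used for graphs with a triangle in~\cite{GHM}. Adjusting lengths along an odd cycle, also by means of a vertex with two neighbors on it, is done in~\cite{BV,Fan,LM,LWZ}. That triangle-freeness turns ``difference one or two'' into ``difference two'' at degree three was shown by Li and Zhan \cite[Lemma~4]{LZ}. Our contribution is the induction with lists, together with the choice of end-block in Lemma~\ref{lem:choice} that keeps it going.

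Section~\ref{sec:pre} sets up notation and states Theorem~\ref{thm:paths}, which is proved in Section~\ref{sec:paths}. Theorems~\ref{thm:triangle} and~\ref{thm:free} are proved in Section~\ref{sec:cycles}.

\section{Notation and preliminaries}\label{sec:pre}

Graphs are finite and simple. We write $d_H(v)$ for the degree of $v$ in $H$, and $|P|$ for the number of edges of a path $P$. A \emph{neighbor} of a vertex set $F$ is a vertex outside $F$ that is adjacent to some vertex of $F$.

A \emph{progression} is a non-empty finite arithmetic progression of integers with common difference one or two. Its \emph{span} is its largest term minus its smallest. A single integer counts as a progression of either difference. The sumset $A+A'$ of two progressions is a progression, and its span is the sum of their spans. It has difference two if both have, and difference one if one of them contains two consecutive integers.

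Let $J$ be a connected graph on at least two vertices, with a specified vertex $y$. A \emph{tip} of $J$ is an inclusion-minimal non-empty set $F\subseteq V(J)\setminus\{y\}$ with at most one neighbor. It then has exactly one neighbor $z$, its \emph{base}. (Thus $F\cup\{z\}$ spans an end-block of $J$.) We use three simple facts.
\begin{itemize}
\item[(T1)] Every non-empty subset of $V(J)\setminus\{y\}$ with at most one neighbor contains a tip. In particular, $V(J)\setminus\{y\}$ does.
\item[(T2)] The graphs $J[F]$ and $J-F$ are connected, and $B=J[F\cup\{z\}]$ is $2$-connected or a single edge.
\item[(T3)] If $H$ is $2$-connected, $W\ne\emptyset$, and $J$ is a component of $H-W$, then $F$ has a neighbor in $W$.
\end{itemize}
Here (T1) is immediate, and (T3) holds because $z$ is not a cut-vertex of $H$. For (T2), minimality shows that $J[F]$ is connected. It also shows that no $u\in F$ is a cut-vertex of $B$, since a component of $B-u$ avoiding $z$ would have $u$ as its only neighbor. Finally, a path between two vertices of $J-F$ cannot enter $F$, as it would pass through $z$ twice.

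\begin{lemma}\label{lem:choice}
Let $H$ be a $2$-connected graph with a specified vertex $y$, and let $\emptyset\ne X\subseteq V(H)\setminus\{y\}$. Choose $w\in X$ and a tip $F$ of $H-w$ so that $|F|$ is as small as possible. If $v\in F$ is adjacent to $w'\in X$, then $v$ lies in a tip of $H-w'$.
\end{lemma}

\begin{proof}
Let $z$ be the base of $F$, so that the neighbors of $F$ in $H$ are $w$ and $z$. By (T1) and the choice of $F$,
\begin{itemize}
\item[$(*)$] every non-empty subset of $V(H)\setminus\{w',y\}$ with at most one neighbor in $H-w'$ has at least $|F|$ vertices.
\end{itemize}
If $w'\notin F$, then $w'\in\{w,z\}$, and $F$ itself is a tip of $H-w'$ by $(*)$. So let $w'\in F$, and let $F'$ be any tip of $H-w'$, with base $z'$. We show that $v\in F'$.

If $F=V(H)\setminus\{w,y\}$, then $(*)$ gives $F'=V(H)\setminus\{w',y\}$, and we are done. Otherwise $H-(F\cup\{w,z\})$ is non-empty. Each of its components is adjacent to both $w$ and $z$, so $H-F$ is connected.

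The set $F'$ is connected, contains a neighbor of $w'$ by (T3), and is not contained in $F\setminus\{w'\}$ by $(*)$. Hence it contains $w$ or $z$. Now $H-F$ is a connected subgraph of $H-w'$ that meets $F'$ and contains $y\notin F'$, so it contains $z'$. Therefore no vertex of $R=F\setminus(F'\cup\{w'\})$ is adjacent to $F'$. All neighbors of $R$ in $H-w'$ thus lie in $\{w,z\}\setminus F'$, which has at most one element. Since $|R|<|F|$, $(*)$ gives $R=\emptyset$, and so $v\in F'$.
\end{proof}

Let $H$ be $2$-connected or a single edge, and let $y\in V(H)$. Suppose that each vertex $v\ne y$ has a \emph{list} $L(v)\subseteq\{0,1\}$, and that not all lists are empty. For an integer $m$, we call $(H,y,L)$ \emph{$m$-rich} if
\[
d_H(v)+|L(v)|\ge m+2\qquad\text{for every } v\ne y.
\]
The elements of $L(v)$ should be read as the lengths, up to a common shift, of ways of reaching $v$ from outside $H$. Accordingly, we put
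\[
\Lambda(H,y,L)=\{\,i+|P| : P \text{ is a path in $H$ from some $v\ne y$ to $y$, and } i\in L(v)\,\}.
\]

\begin{theorem}\label{thm:paths}
If $(H,y,L)$ is $m$-rich, then $\Lambda(H,y,L)$ contains a progression of span at least $m$. If $H$ is also $2$-connected and triangle-free, then the progression can be chosen with difference two.
\end{theorem}

\section{Proof of Theorem~\ref{thm:paths}}\label{sec:paths}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:paths}}]
We use induction on $|V(H)|$, for all $m$ at once. Write $\Lambda=\Lambda(H,y,L)$, and let $X_i$ be the set of vertices whose list contains $i$. If $m\le0$, any one element of $\Lambda$ will do. If $m\ge1$ and $H$ is a single edge, then $m=1$ and $\Lambda=\{1,2\}$. So assume that $m\ge1$ and $H$ is $2$-connected. We may also assume that $X_0\ne\emptyset$, since otherwise replacing every list $\{1\}$ by $\{0\}$ only translates $\Lambda$.

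All inductive steps have the same form. We delete a non-empty set $W\subseteq V(H)\setminus\{y\}$, and take a tip $F$, with base $z$, of the component of $H-W$ containing $y$. Let $B=H[F\cup\{z\}]$, and fix a path from $z$ to $y$ avoiding $F\cup W$, say of length $q\ge0$. A path $P$ in $B$ from $v\in F$ to $z$ can be continued along this path, and can also be preceded by any neighbor of $v$ in $W$. Hence
\begin{equation}\label{eq:extend}
i+|P|+q\in\Lambda\quad\text{if $i\in L(v)$, or if $i-1\in L(w)$ for a neighbor $w\in W$ of $v$.}
\end{equation}
We then give new lists $L'$ to the vertices of $F$, and apply induction to $\Lambda'=\Lambda(B,z,L')$. In each step some new list is non-empty, because $F$ has a neighbor in $W$ by (T3), or by the explicit choice of $F$.
\smallskip

{\bf Case 1.} $m\ge2$, or $H$ contains a triangle.

\begin{claim}\label{claim:step}
There are a vertex $w\ne y$ and a tip $F$ of $H-w$ satisfying one of the following:
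\begin{itemize}
\item[(a)] $w\in X_0$, and $w$ has no neighbor in $X_1$;
\item[(b)] $w\in X_1$, and $F\cap X_0=\emptyset$;
\item[(c)] $w\in X_1$, and $w$ has a neighbor in $F\cap X_0$.
\end{itemize}
\end{claim}

\noindent\emph{Proof.}
If (a) cannot be satisfied, then every vertex of $X_0$ has a neighbor in $X_1$. In particular, $X_1\neq\emptyset$. Choose $w$ and $F$ as in Lemma~\ref{lem:choice} with $X=X_1$. If they do not satisfy (b), take $v\in F\cap X_0$ and a neighbor $w'\in X_1$ of $v$. By the lemma, some tip of $H-w'$ contains $v$. This tip and $w'$ satisfy (c).
\hfill$\blacksquare$
\smallskip

Take $w$ and $F$ as in Claim~\ref{claim:step}, and let $W=\{w\}$. In passing from $H$ to $B$, a vertex of $F$ loses one from its degree if it is adjacent to $w$, and nothing otherwise.

If (a) holds, add $1$ to the list of each neighbor of $w$ in $F$, and keep the other lists. Each lost edge is replaced by a new list element, so $(B,z,L')$ is $m$-rich. By~\eqref{eq:extend} we have $\Lambda'+q\subseteq\Lambda$, and induction applies.

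If (b) holds, all lists on $F$ are subsets of $\{1\}$. Add $2$ to the list of each neighbor of $w$ in $F$, and then decrease all list elements by one. Again $(B,z,L')$ is $m$-rich. By~\eqref{eq:extend} we have $\Lambda'+q+1\subseteq\Lambda$, and induction applies.

If (c) holds, let $L'(v)=\{0\}$ for the neighbors $v$ of $w$ in $F\cap X_0$, and let $L'(v)=\emptyset$ for all other $v\in F$. There are three things that a vertex can lose: its edge to $w$, the list element $0$, and the list element $1$. A vertex that has all three keeps the element $0$. So no vertex loses more than two, and $(B,z,L')$ is $(m-2)$-rich. By induction, $\Lambda'$ contains a progression $A$ of span at least $m-2$. Now~\eqref{eq:extend} applies with both $i=0$ and $i=2$. Thus $\Lambda$ contains the progression $A+\{0,2\}+q$, which has span at least $m$.

It remains to check the second assertion. Let $H$ be triangle-free, so that $m\ge2$. Every vertex of $F$ has degree at least two in $B$: in (a) and (b) its degree is at least $m$, and in (c) with $m\ge3$ it is at least $m-1$. So $B$ is $2$-connected and triangle-free, and induction gives difference two. In (c) with $m=2$, we take for $A$ a single integer.
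\smallskip

{\bf Case 2.} $m=1$, and $H$ is triangle-free.
\smallskip

We need two elements of $\Lambda$ that differ by two. Let $W$ be the vertex set of a component of $H[X_0]$. If some $v\in W$ has a neighbor $w\in X_1$, take a path $P$ from $v$ to $y$ in $H-w$. If $H[W]$ contains a path $(a,b,c)$, take a shortest path $P$ from $\{a,c\}$ to $y$ in $H-b$; say it starts at $a$, so it avoids $c$. Preceding $P$ by $w$, or by $c$ and $b$, respectively, shows that $|P|$ and $|P|+2$ both lie in $\Lambda$.

So we may assume that $W$ is a single vertex or a pair of adjacent vertices, and that every neighbor of $W$ other than $y$ has an empty list, and hence degree at least three. As $H$ is triangle-free, each vertex outside $W$ has at most one neighbor in $W$. In particular, the component of $H-W$ containing $y$ has at least two vertices, so it has a tip $F$. Give the list $\{1\}$ to the neighbors of $W$ in $F$, and keep the other lists. Then $(B,z,L')$ is $1$-rich. Every vertex of $F$ has degree at least two in $B$, so $B$ is $2$-connected. By~\eqref{eq:extend} we have $\Lambda'+q\subseteq\Lambda$, and induction completes the proof.
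\end{proof}

\section{Proofs of Theorem~\ref{thm:triangle} and Theorem~\ref{thm:free}}\label{sec:cycles}

\subsection{Proof of Theorem~\ref{thm:triangle}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:triangle}}]
Let $K$ be the vertex set of a maximal clique with $r=|K|\ge3$, and let $D$ be a component of $G-K$. By $2$-connectivity, $D$ has at least two neighbors in $K$; let $a$ be one of them. Form a connected graph $J$ from $D$ by adding a new vertex $y$, joined to all vertices of $D$ that have a neighbor in $K\setminus\{a\}$. For $v\in V(D)$, let $L(v)=\{0\}$ if $v$ is adjacent to $a$ or has at least two neighbors in $K$, and let $L(v)=\emptyset$ otherwise. If $v$ has $p$ neighbors in $K$, then $p\le r-1$ by maximality, and so
\[
d_J(v)+|L(v)|=d_G(v)-p+\min\{p,2\}\ge\delta-r+3 .
\]

Let $F$ be a tip of $J$, with base $z$. Then $F$ contains a neighbor of $a$. Indeed, if $z=y$, then $F=V(D)$. If $z\ne y$, then $F$ has no neighbors in $G$ other than $z$ and $a$, and $z$ is not a cut-vertex of $G$. Hence $(J[F\cup\{z\}],z,L)$ is $(\delta-r+1)$-rich. Apply Theorem~\ref{thm:paths}, and extend the resulting paths by a fixed path from $z$ to $y$ in $J-F$. We obtain a progression $A$ of span at least $\delta-r+1$ such that each $\ell\in A$ is the length of a path in $J$ from some $v$ with $L(v)=\{0\}$ to $y$.

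Replacing $y$ by a suitable $b\in K\setminus\{a\}$ turns this path into a path of $G$. Since $L(v)=\{0\}$, the vertex $v$ has a neighbor $b'\in K\setminus\{b\}$. The clique contains paths from $b$ to $b'$ of lengths $1,\dots,r-1$. Together with the edge $b'v$, they give cycles of lengths $\ell+2,\dots,\ell+r$. So $G$ has cycles of all lengths in $A+\{2,\dots,r\}$. This is a progression with difference one and span at least $\delta-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:free}}]
Let $G$ be the graph, and let $C$ be a shortest odd cycle of $G$, of length $n\ge5$. Then $C$ is induced, so $V(C)\neq V(G)$. Suppose that a vertex outside $C$ has at least two neighbors on $C$. They cut $C$ into arcs of length at least two. One of these arcs is odd, and it has length at least $n-2$ by the choice of $C$. So the vertex has exactly two neighbors on $C$, and they are at distance two on $C$.

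It follows that a component $D$ of $G-V(C)$ has minimum degree at least $2t-2\ge2$. Specify a vertex $y$ of $D$ with a neighbor on $C$. Let $F$ be a tip of $D$, with base $z$. Then $B=G[F\cup\{z\}]$ is $2$-connected and triangle-free.

Both $F$ and $D-F$ have a neighbor on $C$, by (T3) and the choice of $y$, and $D$ has at least two neighbors on $C$. So we can write $C=c_0c_1\dots c_{n-1}c_0$ in such a way that $c_0$ is a neighbor of $D-F$, and some $c_j$ with $j\ne0$ is a neighbor of $F$. Fix a path $Q$ from $z$ to $c_0$ with all vertices except $c_0$ in $D-F$.

A \emph{return} of $v\in F$ is a path from $v$ to $c_0$ with all vertices except $v$ on $C$. An edge $vc_j$ with $1\le j\le n-1$ gives returns of lengths $j+1$ and $n-j+1$. In each case below we define lists $L$ on $F$, an integer $m$, and two sets $A_1,A_2$ such that
\begin{itemize}
\item[(i)] $(B,z,L)$ is $m$-rich;
\item[(ii)] $A_1$ and $A_2$ are progressions with difference two and span at least $2t-3-m$, and their terms have opposite parities;
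\item[(iii)] whenever $i\in L(v)$, the vertex $v$ has returns of all lengths in $i+(A_1\cup A_2)$.
\end{itemize}
Lists that are not mentioned are empty. For (i), note that a vertex of $F$ has degree at least $2t-1$ in $B$ unless it has two neighbors on $C$, in which case it has degree at least $2t-2$.
\smallskip

{\bf Case 1.} No vertex of $F$ has two neighbors on $C$.
\smallskip

Take $u\in F$ adjacent to some $c_j$ with $j\ne0$. Let $L(u)=\{0\}$, $m=2t-3$, $A_1=\{j+1\}$ and $A_2=\{n-j+1\}$.
\smallskip

{\bf Case 2.} Some $u\in F$ is adjacent to $c_j$ and $c_{j+2}$, where $1\le j\le n-3$.
\smallskip

Let $L(u)=\{0\}$, $m=2t-4$, $A_1=\{j+1,j+3\}$ and $A_2=\{n-j-1,n-j+1\}$.
\smallskip

{\bf Case 3.} Neither of the previous cases applies.
\smallskip

Some vertices of $F$ have two neighbors on $C$, and each such pair of neighbors is $\{c_0,c_2\}$, $\{c_{n-2},c_0\}$ or $\{c_{n-1},c_1\}$. A vertex of the first two kinds has returns of lengths $1$ and $n-1$; give it the list $\{0\}$. A vertex of the third kind has returns of lengths $2$ and $n$; give it the list $\{1\}$. Let $m=2t-3$, $A_1=\{1\}$ and $A_2=\{n-1\}$.
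\smallskip

In every case, (i) and Theorem~\ref{thm:paths} give a progression $A\subseteq\Lambda(B,z,L)$ with difference two and span at least $m$. A path in $B$ from $v\in F$ to $z$ forms a cycle with $Q$ and any return of $v$. So by (iii), $G$ has cycles of all lengths in $A+A_1+|Q|$ and in $A+A_2+|Q|$. By (ii), both sets are progressions with difference two and span at least $2t-3$, and so each has at least $t$ terms. One of them consists of odd numbers.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:paths} can be compared with the earlier path theorems as follows. Suppose that $G+xy$ is $2$-connected, and that all vertices other than $x$ and $y$ have degree at least $m+2$, where $m\ge1$. Take a tip of $G-x$ with $y$ specified, and give the list $\{0\}$ to the neighbors of $x$ in it. Theorem~\ref{thm:paths} then gives paths from $x$ to $y$ whose lengths form a progression of span at least $m$, with difference two if $G-x$ is triangle-free. For $m=1$, the last statement is \cite[Lemma~4]{LZ}.

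Gao, Huo, Liu and Ma \cite[Theorem~3.1]{GHLM} obtain a progression with $m+1$ \emph{terms}, which is stronger than span $m$ when the difference is two. Theorem~\ref{thm:main} needs only the span. This is why we can afford to lose two units of degree for a single detour in alternative (c) of Claim~\ref{claim:step}. We have not reproved the theorem of~\cite{GHLM}, nor the further results of~\cite{LWZ,LZ} on cycles of consecutive lengths in $3$-connected graphs.

\end{document}
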